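\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Dissipation Enhancement without Periodicity]{Dissipation Enhancement by Flows in 2D\\ without Periodicity or Regularity}
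\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\phi^A_t+Au\cdot\nabla\phi^A=\Delta\phi^A
\]
on $\bbR^2$ and $\bbR\times\bbT$, where $u$ is an arbitrary bounded measurable steady incompressible flow. We determine exactly when its solution operator at a fixed positive time tends to zero in the $L^1\to L^\infty$ norm as $A\to\infty$. This happens if and only if no weak limit of translates of $u$ has a bounded open invariant set, and $u\cdot\nabla$ has no non-zero approximate eigenvalue with approximate eigenfunctions bounded in $H^1$. This removes both periodicity and Lipschitz continuity from a theorem of Zlato\v s. We also show that the fastest possible rate of this convergence is $A^{-1}$, and give a criterion for non-periodic time-dependent flows in any dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the effect of a strong incompressible flow on a diffusing scalar that is free to spread over an unbounded domain. The model is
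\begin{equation}\label{1.1}
\phi^A_t+Au\cdot\nabla\phi^A=\Delta\phi^A,\qquad \phi^A(x,0)=\phi_0(x),
\end{equation}
posed mostly on $D=\bbR^2$ or $D=\bbR\times\bbT$, with $u$ divergence-free and $A$ large. An integrable initial datum becomes bounded instantly, with a bound that does not depend on the flow. Following Zlato\v s \cite{Z}, we call $u$ {\it dissipation-enhancing} if for each $\tau>0$,
\begin{equation}\label{1.2}
\sup_{\|\phi_0\|_{L^1}\le1}\|\phi^A(\cdot,\tau)\|_{L^\infty}\to0\qquad\text{as $A\to\infty$.}
\end{equation}
Our aim is to find all bounded flows with this property, as well as the best possible rate in \eqref{1.2}.

The analogous question on compact domains is well understood. With Dirichlet boundary conditions the only obstructions are first integrals in $H^1_0$, as shown by Berestycki, Hamel, and Nadirashvili \cite{BHN}. On closed manifolds they are the non-constant $H^1$ eigenfunctions of $u\cdot\nabla$, by the theorem of Constantin, Kiselev, Ryzhik, and Zlato\v s \cite{CKRZ}. That theorem was extended to time-periodic flows in \cite{KSZ}, and Wei \cite{Wei} gave a proof based on resolvent estimates. The limit of the spectral gap was found in \cite{FHPS}, and rates for various classes of flows are obtained in \cite{BCZ,BCZM,CZDE,FI}. Recent versions treat relaxation of time averages \cite{SW} and confining potentials \cite{FLLX}. In these criteria the dissipative operator has discrete spectrum.

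This compactness is lost on the plane and on the strip. Periodic shear flows were treated in \cite{CKR,KZ}, and the result closest to ours is that of Zlato\v s \cite{Z}. He proved that a {\it periodic Lipschitz} flow in two dimensions is dissipation-enhancing precisely when it has no bounded open invariant set and no $H^1$ eigenfunction with a non-zero eigenvalue on its cell of periodicity. Both hypotheses are central to his proof. Periodicity transfers the problem to large tori, and Lipschitz continuity provides a flow map and local coordinates in which $u$ is constant.

We remove both hypotheses. Theorem \ref{T.main} characterizes the dissipation-enhancing flows among all bounded measurable steady flows in two dimensions, again by one geometric and one spectral condition. Invariant sets must now be excluded for all weak limits of translates of $u$, and eigenfunctions on the cell are replaced by $H^1$-bounded approximate eigenfunctions on $D$. For periodic flows this reduces to the criterion of \cite{Z}, which therefore holds with no regularity assumption.

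The main difficulty is to show that a single non-zero approximate eigenvalue prevents \eqref{1.2}. From it we build area-preserving coordinates in which a limit of translates of $u$ is constant. For a rough flow these coordinates may have branch points, where streamlines split in finite time and tear apart whatever they carry. We control the branching by means of Euler's inequality for planar graphs.

We then turn to the rate in \eqref{1.2}. A flow of speed $A$ can reach a region of area $A^2$ in unit time, which suggests that the rate $A^{-2}$ might be possible on $\bbR^2$. We prove that no bounded steady planar flow does better than $A^{-1}$, the rate of a sinusoidal shear flow. The proof combines quasiconformal coordinates with a method developed for eigenvalues of surfaces by Korevaar \cite{Kor} and by Grigor'yan, Netrusov, and Yau \cite{GNY}.

The results are stated in Section \ref{S2}. Section \ref{S3} proves a general criterion, valid in all dimensions, in terms of the transport equation. Sections \ref{S4} and \ref{S5} use it to prove Theorem \ref{T.main}. Section \ref{S6} deals with periodic flows and with examples showing the role of our hypotheses, and Section \ref{S7} establishes the optimal rate.

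\section{Statements of the Main Results}\label{S2}

A {\it flow} is a measurable vector field that is divergence-free in the sense of distributions. It is time-independent unless we say otherwise. We write $\calP_t(v)$ for the operator taking $\phi(\cdot,0)$ to $\phi(\cdot,t)$ when $\phi_t+v\cdot\nabla\phi=\Delta\phi$. The norms of $L^p(D)$ and of operators from $L^p(D)$ to $L^q(D)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$.

Let $u$ be a bounded flow. A {\it limit flow} of $u$ is a weak-$*$ limit in $L^\infty(D)$ of a sequence $u(\cdot+x_k)$ with $x_k\in D$. In particular, $u$ is its own limit flow. A function $\psi\in H^1_{\rm loc}$ is a {\it first integral} of a flow $v$ if $v\cdot\nabla\psi=0$. A non-empty open set $\Omega$ is {\it invariant} under $v$ if $\dv(\one_\Omega v)=0$. For Lipschitz $v$ this implies that the interior of $\bar\Omega$ is a union of trajectories, so the existence of a bounded open invariant set then has its classical meaning.

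\begin{definition}
The {\it $H^1$ spectrum} $\Sigma(u)$ is the set of $\lambda\in\bbR$ for which there are complex-valued $\psi_k\in H^1(D)$ with
\begin{equation}\label{2.1}
\|\psi_k\|_2=1,\qquad \sup_k\|\nabla\psi_k\|_2<\infty,\qquad \|u\cdot\nabla\psi_k-i\lambda\psi_k\|_{H^{-1}}\to0.
\end{equation}
\end{definition}

On a torus, Rellich's theorem shows that \eqref{2.1} just says that $i\lambda$ is an eigenvalue with an $H^1$ eigenfunction. Here is our main result.

\begin{theorem}\label{T.main}
Let $u$ be a bounded flow on $D=\bbR^2$ or $D=\bbR\times\bbT$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $\tau>0$ and $1\le p\le q\le\infty$ with $p<\infty$ such that for each limit flow $v$ of $u$ and each $\phi_0\in L^p(D)$,
\[
\liminf_{A\to\infty}\|\calP_\tau(Av)\phi_0\|_q=0.
\]
\item[(ii)] For all $\tau>0$, all $1\le p\le q\le\infty$ with $p<\infty$ and $q>1$, each limit flow $v$ of $u$, and each $\phi_0\in L^p(D)$,
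\[
\lim_{A\to\infty}\|\calP_\tau(Av)\phi_0\|_q=0.
\]
\item[(iii)] For all $\tau>0$ and $1\le p<q\le\infty$,
\[
\lim_{A\to\infty}\|\calP_\tau(Au)\|_{p\to q}=0.
\]
\item[(iv)] No limit flow of $u$ has a bounded open invariant set, and $\Sigma(u)\subseteq\{0\}$.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. By interpolation, (iii) is the same as \eqref{1.2}.
\smallskip

2. One cannot take only $v=u$ in (i) and (ii). For non-periodic flows, the decay of each individual solution of \eqref{1.1} is strictly weaker than \eqref{1.2} (Example \ref{E.tanh}), and we do not characterize this weaker property.
\smallskip

3. The equivalence of (iii) and (iv) fails for unbounded flows, and it fails in three dimensions (Example \ref{E.fail}).
\smallskip

The limit flows of a periodic flow are its translates. The next corollary therefore contains \cite[Theorem 2.1]{Z}, which is the case of Lipschitz $u$.

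\begin{corollary}\label{C.per}
Let $u$ in Theorem \ref{T.main} be periodic, and let the torus $\calC$ be its cell of periodicity. Then {\rm(i)--(iv)} hold if and only if $u$ has no bounded open invariant set in $D$ and all $H^1(\calC)$ eigenfunctions of $u\cdot\nabla$ have eigenvalue zero.
\end{corollary}

Our second result identifies the best possible rate in (iii).

\begin{theorem}\label{T.rate}
There are universal constants $c,C>0$ such that for all $A\ge0$, $\tau>0$, and $1\le p<q\le\infty$,
\[
c\,(\tau+A\tau^{3/2})^{\frac1q-\frac1p}\le\inf_u\|\calP_\tau(Au)\|_{p\to q}\le C(\tau+A\tau^{3/2})^{\frac1q-\frac1p},
\]
where the infimum is over all flows on $\bbR^2$ with $\|u\|_\infty\le1$. The upper bound holds for the flow $u(x)=(\sin(2\pi x_2/\sqrt\tau),0)$, which does not depend on $A$.
\end{theorem}

The first step towards Theorem \ref{T.main} is a less explicit criterion that holds in much greater generality. Let $D=\bbR^n\times\bbT^m$ with $n\ge1$, and let $u(x,t)$, $t\in\bbR$, be a time-dependent flow on $D$. Assume that $u-b$ is bounded for some locally bounded measurable vector field $b$ that is Lipschitz in $x$, uniformly in $t$. We fix such $b$, and take $b=0$ when $u$ is bounded. The limit flows of $u$ are now the weak-$*$ limits in $L^\infty_{\rm loc}(D\times\bbR)$ of sequences
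\begin{equation}\label{2.2}
v_k(x,t)=u(x+\gamma_k(t),s_k+t)-\gamma_k'(t),\qquad\text{where}\quad \gamma_k'(t)=b(\gamma_k(t),s_k+t)
\end{equation}
and $s_k\in\bbR$, $\gamma_k(0)\in D$ are arbitrary. For steady bounded flows this agrees with the earlier definition. Since $|v_k(x,t)|\le C(1+|x|)$ uniformly in $k$ and $t$, each such sequence has a convergent subsequence.

\begin{definition}
A {\it coherent solution} for $v$ is a non-zero solution $\psi\in C([0,\infty);L^2(D))$ of $\psi_t+v\cdot\nabla\psi=0$ such that for some $E<\infty$,
\begin{equation}\label{2.3}
\int_0^T\|\nabla\psi(\cdot,t)\|_2^2\,dt\le ET\qquad\text{for all $T>0$.}
\end{equation}
\end{definition}

\begin{theorem}\label{T.gen}
Let $D$ and $u$ be as above. In Theorem \ref{T.main}, replace $Av$ by $Av(x,At)$, and replace the norm in {\rm(iii)} by its supremum over the flows $Au(x,s+At)$ with $s\in\bbR$. Then each of {\rm(i)--(iii)} is equivalent to
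\begin{enumerate}
\item[(v)] No limit flow of $u$ has a coherent solution.
\end{enumerate}
\end{theorem}

{\it Remark.} This covers all bounded flows and all Lipschitz flows, with no recurrence assumption in space or time. For space-time periodic Lipschitz flows, a sufficient condition was given in \cite[Theorem 9.1]{Z}.

\section{The General Criterion}\label{S3}

In this section we prove Theorem \ref{T.gen}. We first recall some standard facts about
\begin{equation}\label{3.1}
\phi_t+v\cdot\nabla\phi=\kappa\Delta\phi,
\end{equation}
where $\kappa\ge0$ and $v$ is a flow with $|v(x,t)|\le C(1+|x|)$ locally uniformly in $t$. Solutions are taken in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, and we write $\phi(t)$ for $\phi(\cdot,t)$. As $\phi_t$ is locally in $L^2_tH^{-1}_x$, the chain and product rules can be used after multiplication by a spatial cutoff $\chi_R$ at scale $R$. The cutoff can then be removed, because $v\cdot\nabla\chi_R$ is bounded uniformly in $R$ and tends to zero pointwise. In particular,
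\begin{equation}\label{3.2}
\|\phi(t)\|_2^2+2\kappa\int_0^t\|\nabla\phi(r)\|_2^2\,dr=\|\phi(0)\|_2^2.
\end{equation}
For $\kappa>0$ solutions exist and are unique. The operators $\calP_t(v)$ preserve positivity and are contractions on each $L^p$, and Nash's argument \cite{Nash} (see also \cite[Lemma 5.4]{Z}) gives
\begin{equation}\label{3.3}
\|\calP_t(v)\|_{p\to q}\le C(t)\qquad\text{for $p\le q$ and $t>0$,}
\end{equation}
with $C(t)$ independent of $v$. Interpolation shows that
\begin{equation}\label{3.4}
\|\calP_t(v)\|_{p\to q}\le\|\calP_t(v)\|_{1\to\infty}^{1/p-1/q}.
\end{equation}

We also use the following compactness property. Let $v_k\to v$ weak-$*$ in $L^\infty_{\rm loc}$ with a common linear growth bound, let $\kappa_k\to\kappa$, and let $\phi_k$ be corresponding solutions that are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals. By the Aubin--Lions lemma and the equation, a subsequence converges strongly in $L^2_{\rm loc}$, and weakly in $L^2(D)$ at each time. We can thus pass to the limit in $\dv(v_k\phi_k)$, and the limit solves \eqref{3.1}. Its strong continuity in time follows from \eqref{3.2}. The change of frame in \eqref{2.2} does not affect $L^p$ norms, so every limit flow $v$ of $u$ satisfies
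\begin{equation}\label{3.5}
\|\calP_\tau(Av(x,At))\|_{p\to q}\le\sup_{s\in\bbR}\|\calP_\tau(Au(x,s+At))\|_{p\to q}\qquad\text{for $p<q$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.gen}]
By \eqref{3.5}, (iii) implies (ii) for $p<q$. The case $p=q\in(1,\infty)$ follows from contractivity and the density of $L^1\cap L^p$ in $L^p$. Clearly (ii) implies (i).

(i)$\Rightarrow$(v). Suppose that a limit flow $v$ has a coherent solution $\psi$. For small $c>0$ the function $\min\{(|\psi|-c)_+,1\}$ is another one. We may therefore assume that $\psi$ is bounded and non-negative, $\|\psi(t)\|_2=1$, and $S=\{\psi(0)>0\}$ has finite measure. Let $\phi$ solve \eqref{3.1} with $\kappa=1$, the flow $Av(x,At)$, and $\phi(0)=\one_S$. The probability density $\rho(t)=\psi(At)^2$ is transported by the same flow. As in Nash's lower bound \cite{Nash}, we consider a logarithm of the solution, namely $\ell=\log(1+\phi/\eps)$ with $\eps>0$. We have
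\[
\frac d{dt}\int\rho\ell\,dx=\int\big(\rho|\nabla\ell|^2-\nabla\rho\cdot\nabla\ell\big)dx\ge-\|\nabla\psi(At)\|_2^2.
\]
Now \eqref{2.3} and Jensen's inequality give
\[
1+\frac1\eps\int\rho(\tau)\phi(\tau)\,dx\ge\Big(1+\frac1\eps\Big)e^{-E\tau}.
\]
Letting $\eps\to0$, we get $\int\rho(\tau)\phi(\tau)\,dx\ge e^{-E\tau}$. Hence $\|\phi(\tau)\|_q\ge e^{-E\tau}/\max\{1,\sup\psi^2\}$ for all $q$, $\tau$, and $A>0$, and (i) fails.

(v)$\Rightarrow$(iii). Suppose that (iii) fails. By \eqref{3.3} and \eqref{3.4}, it then fails for $(p,q)=(1,2)$. So there are $\tau,\delta>0$, $A_k\to\infty$, $r_k\in\bbR$, and solutions $\phi_k$ for $\kappa=1$ and the flows $A_ku(x,r_k+A_kt)$ such that $\|\phi_k(0)\|_1\le1$ and $\|\phi_k(2\tau)\|_2\ge\delta$. By \eqref{3.2} and \eqref{3.3}, both $\|\phi_k(\tau)\|_2$ and $\int_\tau^\infty\|\nabla\phi_k\|_2^2\,dt$ are bounded in $k$. The weak type $(1,1)$ maximal inequality therefore yields $E$ independent of $k$ and $t_k\in[\tau,2\tau]$ with
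\begin{equation}\label{3.6}
\|\nabla\phi_k(t_k)\|_2^2\le E\qquad\text{and}\qquad\int_{t_k}^{t_k+r}\|\nabla\phi_k\|_2^2\,dt\le Er\quad\text{for all $r>0$.}
\end{equation}
Let $\eta$ be a standard mollifier of radius $\delta/(2\sqrt E)$, and let $g_k=\eta*\phi_k(t_k)$. Then $\|g_k-\phi_k(t_k)\|_2\le\delta/2$, so $\|g_k\|_2\ge\delta/2$. As $\|g_k\|_1\le1$, there is $x_k$ with $|g_k(x_k)|\ge\delta^2/5$.

Take $s_k=r_k+A_kt_k$ and $\gamma_k(0)=x_k$ in \eqref{2.2}. The function
\[
\psi_k(x,t)=\phi_k(x+\gamma_k(t),t_k+t/A_k)
\]
solves \eqref{3.1} with the flow $v_k$ and $\kappa=1/A_k$, and it satisfies \eqref{2.3} by \eqref{3.6}. A subsequence converges to a solution $\psi$ of the transport equation for a limit flow, and $\psi$ satisfies \eqref{2.3}. Finally $|(\eta*\psi(0))(0)|\ge\delta^2/5$, so $\psi$ is a coherent solution.
\end{proof}

\section{Proof of Theorem \ref{T.main}: Part I}\label{S4}

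From now on flows are steady. In this section they are also bounded, and $D=\bbR^2$ or $D=\bbR\times\bbT$. We know that (i), (ii), (iii), and (v) are equivalent, so it remains to relate them to (iv). Here we show that (iv) implies (v), and that (v) implies the first condition in (iv).

We write $\nabla^\perp=(-\partial_2,\partial_1)$. A bounded flow on the plane, or on a disc, equals $\nabla^\perp H$ for a Lipschitz {\it stream function} $H$. The first lemma deals with coherent solutions that do not depend on time.

\begin{lemma}\label{L.inv}
A bounded flow $v$ has a non-zero first integral in $H^1(D)$ if and only if it has a bounded open invariant set.
\end{lemma}

\begin{proof}
We first show that both objects exist if there is a bounded compactly supported $f$ with $\dv(fv)=0$ and $fv\not\equiv0$. In this case $fv=\nabla^\perp G$ for a non-constant Lipschitz $G$, which is single-valued on the strip because $fv$ has compact support. We have $v\cdot\nabla G=0$, and outside a compact set $G$ takes at most two values $c_\pm$. So $G_1=|(G-c_+)(G-c_-)|$ is a non-zero compactly supported Lipschitz first integral. The set $\{G_1>0\}$ is invariant, since its indicator function is the limit of the first integrals $\min\{kG_1,1\}$.

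If $\Omega$ is a bounded open invariant set, this applies to $f=\one_\Omega$ unless $v=0$ on $\Omega$. In the latter case any function in $C_c^\infty(\Omega)$ is a first integral.

Conversely, let $0\ne\psi\in H^1(D)$ be a first integral, and choose $c\in(0,\|\psi\|_\infty)$. Let $D_R$ be $B(0,R)$ on the plane and $(-R,R)\times\bbT$ on the strip. The one-dimensional Sobolev inequality shows that $\sup_{\partial D_R}|\psi|^2$ is integrable in $R\ge1$, so it is less than $c^2$ for some arbitrarily large $R$. For such $R$,
\[
f=\one_{D_R}\min\{(|\psi|-c)_+,1\}
\]
is a non-zero compactly supported first integral in $H^1$. We are done unless $fv\equiv0$. In that case, let $x_0$ be a Lebesgue point of $f$ with $f(x_0)>0$. The functions $f(x_0+r\,\cdot)$ converge to the constant $f(x_0)$ in $H^1(B(0,2))$ as $r\to0$. Hence $f>0$ on $\partial B(x_0,r)$ for a set of small radii of positive measure. For almost every such radius $v$ vanishes almost everywhere on the circle, so a local stream function $H$ equals a constant $h$ there. Then $\one_{B(x_0,r)}v=\nabla^\perp[\one_{B(x_0,r)}(H-h)]$, and the disc is invariant.
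\end{proof}

\begin{lemma}\label{L.four}
If a bounded flow $v$ on $D$, or on a torus, has a coherent solution that is not constant in time, then $\Sigma(v)\not\subseteq\{0\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be this solution, with $\|\psi(t)\|_2=1$, and choose $r>0$ so that $\psi(r)\ne\psi(0)$. By \eqref{3.2}, the number $\beta=\|\psi(t+r)-\psi(t)\|_2>0$ does not depend on $t$. Fix $\theta\in C_c^\infty(0,1)$ with $\int\theta^2=1$, and define
\[
g_T(t)=T^{-1/2}\theta(t/T)\psi(t),\qquad \hat g_T(\lambda)=\frac1{\sqrt{2\pi}}\int_\bbR e^{i\lambda t}g_T(t)\,dt.
\]
Since $(\partial_t+v\cdot\nabla)g_T=T^{-3/2}\theta'(t/T)\psi$, Plancherel's theorem and \eqref{2.3} give
\begin{equation}\label{4.1}
\int\|\hat g_T\|_2^2\,d\lambda=1,\qquad\int\Big(\|\nabla\hat g_T\|_2^2+T^2\|(v\cdot\nabla-i\lambda)\hat g_T\|_2^2\Big)d\lambda\le C.
\end{equation}
Moreover, as $T\to\infty$,
\[
\int|e^{-i\lambda r}-1|^2\|\hat g_T\|_2^2\,d\lambda=\int\|g_T(t+r)-g_T(t)\|_2^2\,dt\to\beta^2.
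\]
The set $\{|\lambda|<\beta/(2r)\}$ contributes at most $\beta^2/4$ to the left-hand side. So for large $T$ its complement contributes at least $\beta^2/8$ to the first integral in \eqref{4.1}. It follows that there is $\lambda_T$ with $|\lambda_T|\ge\beta/(2r)$ such that a multiple $\psi_T$ of $\hat g_T(\lambda_T)$ satisfies
\[
\|\psi_T\|_2=1,\qquad\|\nabla\psi_T\|_2^2+T^2\|(v\cdot\nabla-i\lambda_T)\psi_T\|_2^2\le 8C\beta^{-2}.
\]
As $v$ is bounded, so are the $\lambda_T$. Any of their limit points is a non-zero element of $\Sigma(v)$.
\end{proof}

Next, $\Sigma(v)\subseteq\Sigma(u)$ whenever $v$ is the weak-$*$ limit of $u(\cdot+x_k)$. Indeed, for fixed $\psi\in H^1(D)$ the functions $(u(\cdot+x_k)-v)\cdot\nabla\psi$ tend to zero weakly in $L^2$ and are dominated by $2\|u\|_\infty|\nabla\psi|$. They therefore tend to zero in $H^{-1}$. Thus suitable translates of a sequence satisfying \eqref{2.1} for $v$ satisfy it for $u$.

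Suppose now that a limit flow has a coherent solution. If the solution is constant in time, the first condition in (iv) fails by Lemma \ref{L.inv}. Otherwise the second one fails by Lemma \ref{L.four}. So (iv) implies (v). Conversely, a non-zero $H^1(D)$ first integral is a coherent solution, so (v) and Lemma \ref{L.inv} give the first condition in (iv).

\section{Proof of Theorem \ref{T.main}: Part II}\label{S5}

It remains to prove that a dissipation-enhancing flow has $\Sigma(u)\subseteq\{0\}$. It suffices to do this on the plane. Indeed, let $u$ be a flow on $\bbR\times\bbT$ and $\tilde u$ its lift to $\bbR^2$. A non-negative solution on the plane is dominated by its periodization in $x_2$, so
\begin{equation}\label{5.1}
\|\calP_\tau(A\tilde u)\|_{1\to\infty}\le\|\calP_\tau(Au)\|_{1\to\infty}.
\end{equation}
Also $\Sigma(u)\subseteq\Sigma(\tilde u)$, as one sees by multiplying $\psi_k$ in \eqref{2.1} by $k^{-1/2}\theta(x_2/k)$, with $0\ne\theta\in C_c^\infty(\bbR)$, and normalizing.

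So let $u$ be a dissipation-enhancing flow on $\bbR^2$, without loss of generality with $\|u\|_\infty\le1$, and suppose that $0\ne\lambda\in\Sigma(u)$. By (v),
\begin{equation}\label{5.2}
\text{no limit flow of $u$ has a non-zero first integral in $H^1(\bbR^2)$.}
\end{equation}
We will contradict (iii) by constructing approximate solutions of the transport equation on arbitrarily long time intervals, with supports of bounded area and with bounded mean $H^1$ norm. The idea of cutting off in both the stream function and the phase of an eigenfunction comes from \cite[Lemma 6.1]{Z}. There a single flow box is carried along by the flow map. Here no flow map is available, and all bounds have to be uniform over a family of limit flows.

We begin by producing exact eigenfunctions.

\begin{lemma}\label{L.eig}
There is $E\ge1$ with the following property. For each $\eps\in(0,1)$ and $w(x)=e^{-\eps|x|}$, there are a limit flow $v$ and $\Psi\in H^1_{\rm loc}(\bbR^2)$ such that
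\begin{equation}\label{5.3}
v\cdot\nabla\Psi=i\lambda\Psi,\qquad\int w|\Psi|^2dx=1,\qquad\int w^{1/2}\big(|\Psi|^2+|\nabla\Psi|^2\big)dx\le E.
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi_k$ from \eqref{2.1}, and write $(u\cdot\nabla-i\lambda)\psi_k=\alpha_k+\dv\beta_k$, where $e_k=|\alpha_k|^2+|\beta_k|^2$ satisfies $\int e_k\le\delta_k$ for some positive $\delta_k\to0$. Let $E=4(2+\sup_k\|\nabla\psi_k\|_2^2)$. Since $\int w^{1/2}=4\int w$, the inequality
\[
\int w(x-y)^{1/2}\big(|\psi_k|^2+|\nabla\psi_k|^2+\delta_k^{-1}e_k\big)dx\le E\int w(x-y)|\psi_k|^2dx
\]
holds after integration in $y$. Hence it holds for some $y=y_k$. Let $\Psi_k$ be the positive multiple of $\psi_k(\cdot+y_k)$ with $\int w|\Psi_k|^2=1$. It satisfies the last bound in \eqref{5.3}, and $(u(\cdot+y_k)\cdot\nabla-i\lambda)\Psi_k\to0$ in distributions. Along a subsequence, $u(\cdot+y_k)\to v$ weak-$*$, and $\Psi_k\to\Psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The normalization survives in the limit because $\int_{|x|>R}w|\Psi_k|^2\le Ee^{-\eps R/2}$.
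\end{proof}

Fix $L\ge3$, take $\eps=1/L$, and let $v=\nabla^\perp H$ and $\Psi$ be as in the lemma. Then $a=|\Psi|$ is a first integral of $v$. We put $f=wa^2$. The next lemma uses Lebesgue's classical oscillation estimate for monotone functions; compare \cite[Lemma 5.2]{Z}.

\begin{lemma}\label{L.cont}
The function $a$ is continuous, and $f(x)\to0$ as $|x|\to\infty$. The open set $O=\{a>0\}$ contains the interior of every Jordan curve lying in $O$.
\end{lemma}

\begin{proof}
If the trace of $a$ on the boundary of a disc $B$ takes values in $[c_1,c_2]$, then $\one_B(a-c_2)_+$ and $\one_B(c_1-a)_+$ are first integrals in $H^1(\bbR^2)$. By \eqref{5.2}, $c_1\le a\le c_2$ almost everywhere in $B$. So the essential oscillation $\omega(\rho)$ of $a$ on $B(x,\rho)$ satisfies $\omega(\rho)^2\le2\pi r\int_{\partial B(x,r)}|\nabla a|^2$ for almost every $r>\rho$. We divide by $r$ and integrate to get
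\[
\omega(\rho)^2\log\frac1\rho\le2\pi\int_{B(x,1)}|\nabla a|^2\qquad\text{for $\rho<1$.}
\]
Thus $a$ has a continuous representative, and $a(x)^2\le C\|a\|^2_{H^1(B(x,1))}\le CEw(x)^{-1/2}$. This gives the decay of $f$. Finally, let $J\subset O$ be a Jordan curve with interior $\Omega$, and let $0<c<\min_Ja$. Then $\one_\Omega(c-a)_+$ is a first integral in $H^1(\bbR^2)$, so $a\ge c$ on $\Omega$.
\end{proof}

In particular, the components of $O$ are simply connected. Since $H^1$ maps from a disc to the unit circle have $H^1$ liftings \cite{BZ}, we can write $\Psi=ae^{i\lambda s}$ on $O$ with a real $s\in H^1_{\rm loc}(O)$. Then $v\cdot\nabla s=1$ and $|\nabla\Psi|^2=|\nabla a|^2+\lambda^2a^2|\nabla s|^2$. By \eqref{5.3},
\begin{equation}\label{5.4}
\int_Of\,dx=1,\qquad\int_O\big(|\nabla\sqrt f|^2+f|\nabla s|^2\big)dx\le E_1\equiv E(2+\lambda^{-2}).
\end{equation}
The map $F=(H,s):O\to\bbR^2$ belongs to $H^1_{\rm loc}$ and has $\det DF=v\cdot\nabla s=1$.

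We now use the theorem of Iwaniec and \v Sver\'ak \cite{IS}. It states that a planar map $F\in H^1_{\rm loc}$ with $\det DF>0$ almost everywhere and $|DF|^2/\det DF\in L^1_{\rm loc}$ is locally a homeomorphism followed by a non-constant holomorphic function. Our $F$ is therefore continuous and open, and near each point it is topologically equivalent to $z\mapsto z^k$ for some $k\ge1$. The set $\calB$ of {\it branch points}, where $k\ge2$, is locally finite in $O$. We call an open subset of $O$ on which $F$ is injective a {\it chart}, and use $F$ to give it coordinates $(h,s)$. Planar $H^1$ homeomorphisms obey the change of variables formula \cite[Section 3.3]{AIM}, so $F$ preserves area on each chart.

Branch points can occur for bounded flows. An example in polar coordinates is $H=r\cos2\vartheta$ and $s=\frac12r\sin2\vartheta$.

A {\it streamline} is a continuous curve $\gamma$ in $O$, defined on an interval, such that $F(\gamma(t))=(h,t)$ for some constant $h$.

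\begin{lemma}\label{L.stream}
If $g\in H^1_{\rm loc}(O)$ is continuous, then in each chart
\begin{equation}\label{5.5}
\partial_sg=v\cdot\nabla g\qquad\text{and}\qquad\partial_hg=\det(\nabla g,\nabla s)
\end{equation}
in the sense of distributions. Streamlines are $1$-Lipschitz, $a$ is constant on each of them, and each point of $O$ lies on a streamline defined on all of $\bbR$.
\end{lemma}

\begin{proof}
Let $V$ be a chart, $\zeta\in C_c^\infty(F(V))$, and $Z=\zeta\circ F$ on $V$. Then $(\partial_s\zeta)\circ F=\det(\nabla H,\nabla Z)$ and $(\partial_h\zeta)\circ F=\det(\nabla Z,\nabla s)$. As $gZ\in H^1$ has compact support in $V$, both $\det(\nabla H,\nabla(gZ))$ and $\det(\nabla(gZ),\nabla s)$ have integral zero. The product rule and a change of variables give \eqref{5.5}.

Apply \eqref{5.5} to linear functions and to $a$. By continuity, $F^{-1}$ is $1$-Lipschitz and $a\circ F^{-1}$ is constant on every vertical segment in $F(V)$. A streamline is injective, so it meets $\calB$ only at isolated times. Hence it is $1$-Lipschitz and $a$ is constant on it. In particular, it has a limit in $O$ at any finite endpoint of its interval. The local form of $F$ shows that streamlines can be started at any point of $O$ in both time directions, so maximal streamlines are defined on $\bbR$.
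\end{proof}

Next we cut a part of $O$ into unbranched pieces. Let $\sigma\in\bbR$ be such that neither $\sigma$ nor $\sigma+L$ belongs to the countable set $s(\calB)$. The set $\Gamma_\sigma=\{x\in O\,|\,s(x)=\sigma\}$ is a one-dimensional manifold on which $H$ is locally injective. So each of its components is an open arc, closed in $O$, which $H$ maps homeomorphically onto an open interval. The same holds for $\Gamma_{\sigma+L}$.

A {\it leaf} is a streamline defined on $[\sigma,\sigma+L]$. It is {\it singular} if it meets $\calB$ and {\it regular} otherwise. Since $F$ is a local homeomorphism off $\calB$, a regular leaf meets no other leaf. By Lemma \ref{L.stream}, all leaves meeting a compact set $K\subset O$ lie in the compact set $\{\dist(\cdot,K)\le L,\ a\ge\min_Ka\}\subset O$. This contains finitely many branch points, and at each of them a leaf has finitely many continuations. So only finitely many singular leaves meet $K$.

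Remove from $\Gamma_\sigma$ the initial points of the singular leaves. For each component of the remaining set, we call the union $R$ of all leaves starting on it a {\it rectangle}. These leaves are regular, and covering any one of them by finitely many charts shows that they depend continuously on the initial point. Thus $F$ maps $R$ homeomorphically onto $I_R\times[\sigma,\sigma+L]$ for an open interval $I_R$, and $R\cap\{\sigma<s<\sigma+L\}$ is a chart. The rectangles are disjoint and cover $\{\sigma\le s\le\sigma+L\}$ up to a null set.

The following estimate is the key point of the proof. It says that there are few rectangles, uniformly in $L$.

\begin{lemma}\label{L.count}
There is a function $m\ge0$ with $\int_\bbR m\le E_1$ such that for almost every $\sigma$,
\[
\sum_R\sup_Rf\le9\big(m(\sigma)+m(\sigma+L)\big).
\]
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the components of $\Gamma_\sigma$ and of $\Gamma_{\sigma+L}$, and whose edges are the rectangles. Each rectangle joins the component containing its bottom side to the one containing its top side.

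This graph has no multiple edges. To see this, take two distinct regular leaves joining the same two components. Together with the subarcs of these components between their endpoints, they form a Jordan curve $J\subset O\setminus\calB$. The map $F$ takes $J$ homeomorphically onto the boundary of some $Q=(h_1,h_2)\times(\sigma,\sigma+L)$. The interior $\Omega$ of $J$ lies in $O$ by Lemma \ref{L.cont}. The degree of $F|_\Omega$ is $\pm1$ on $Q$ and zero outside $\bar Q$, and all local indices of $F$ in $\Omega$ are non-zero and have the same sign. Since $F$ is open, it follows that $F:\bar\Omega\to\bar Q$ is a homeomorphism. So $\bar\Omega$ contains no branch point and is a union of regular leaves. The two leaves therefore lie in the same rectangle.

Moreover, every finite subgraph is planar. Indeed, choose one leaf in each of its rectangles, and in each of its components a compact subarc containing the relevant endpoints. These curves form a plane graph, and we contract the subarcs to points. By Euler's inequality, a finite subgraph thus has at most three times as many edges as vertices.

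For $c>0$, let $N(c)$ be the number of rectangles with $\sup f>c$, and let $n(c)$ be the number of vertices with $\sup f>c$. On a leaf, $a$ is constant and $w$ changes by at most the factor $e^{\eps L}<3$. Hence $N(c)\le3n(c/3)$. Integration in $c$ gives
\[
\sum_R\sup_Rf\le9\sum_\alpha\sup_\alpha f,
\]
where $\alpha$ runs over the components of $\Gamma_\sigma$ and $\Gamma_{\sigma+L}$.

Each $\alpha$ is closed in $O$ and non-compact, while the sets $\{f\ge c\}\subset O$ are compact by Lemma \ref{L.cont}. So $\inf_\alpha f=0$, and $\sup_\alpha f$ is at most the variation of $f$ along $\alpha$. Let $m(\sigma)$ be the total variation of $f$ along $\Gamma_\sigma$. We cover $O\setminus\calB$ by countably many charts and use \eqref{5.5}, Fubini's theorem, and \eqref{5.4} to obtain
\[
\int_\bbR m(\sigma)\,d\sigma=\int_O|\det(\nabla f,\nabla s)|\,dx\le\int_O2\sqrt f\,|\nabla\sqrt f|\,|\nabla s|\,dx\le E_1.\qedhere
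\]
\end{proof}

We can now finish the proof of Theorem \ref{T.main}. Let $T=L-2$ and $\delta=(144E_1)^{-1}$, and fix $\theta\in C_c^\infty(-\delta,\delta)$ with $\int\theta^2=1$. For a rectangle $R$ and $\eta\in\bbR$ such that $(\eta-\delta,\eta+\delta)\subseteq I_R$, define
\[
\psi_{R,\eta}(x,t)=\one_R(x)\sqrt{f(x)}\,\theta(H(x)-\eta)\,\theta(s(x)-\sigma-1-t),\qquad0\le t\le T.
\]
For all other $\eta$ let $\psi_{R,\eta}=0$. At each time this is an $H^1$ function supported in a compact subset of the interior of $R$, of area at most $4\delta^2\le1$. Since $a$ and $H$ are first integrals and $v\cdot\nabla s=1$,
\begin{equation}\label{5.6}
|(\partial_t+v\cdot\nabla)\psi_{R,\eta}|\le\frac\eps2|\psi_{R,\eta}|.
\end{equation}

We select one of these functions by averaging. If $x\in R$ and $\dist(H(x),\partial I_R)\ge2\delta$, then $\int\psi_{R,\eta}(x,0)^2d\eta=f(x)\theta(s(x)-\sigma-1)^2$. The integral of the last expression over the other points of $R$ is at most $4\delta\sup_Rf$. So Lemma \ref{L.count} gives, for almost every $\sigma$,
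\[
\sum_R\int\|\psi_{R,\eta}(0)\|_2^2\,d\eta\ge X(\sigma)\equiv\int_Of\,\theta(s-\sigma-1)^2dx-36\delta\big(m(\sigma)+m(\sigma+L)\big).
\]
Here $\int X\,d\sigma\ge1-72\delta E_1=\frac12$. On the other hand, with $\Theta=\theta^2+(\theta')^2$ we have
\[
|\nabla\psi_{R,\eta}|^2\le3\,\one_R\big(|\nabla\sqrt f|^2+f+f|\nabla s|^2\big)\,\Theta(H-\eta)\,\Theta(s-\sigma-1-t).
\]
Since $\sum_R\one_R\le\one_O$, this and \eqref{5.4} give a function $Y$ such that
\[
\sum_R\int\frac1T\int_0^T\|\nabla\psi_{R,\eta}\|_2^2\,dt\,d\eta\le Y(\sigma),\qquad\int Y\,d\sigma\le E_2\equiv3(E_1+1)\|\Theta\|_{L^1}^2.
\]
Note that $E_2$ does not depend on $L$. We have $Y<3E_2X$ on a set of positive measure. Hence there are $\sigma$, $R$, and $\eta$ such that a multiple $\psi$ of $\psi_{R,\eta}$ satisfies
\[
\|\psi(0)\|_2=1,\qquad\int_0^T\|\nabla\psi\|_2^2\,dt\le3E_2T.
\]
By \eqref{5.6} and the bound on the support, $\|\psi(t)\|_1\le\|\psi(t)\|_2\le e^{\eps t/2}\le\sqrt e$.

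Let $\tau=(150E_2)^{-1}$ and $A=T/\tau$. Let $\phi$ solve \eqref{3.1} with $\kappa=1/A$ and $\phi(0)=\psi(0)$, so that $\phi(T)=\calP_\tau(Av)\psi(0)$. From \eqref{5.6} and \eqref{3.2} we get
\begin{align*}
\langle\phi(T),\psi(T)\rangle&\ge1-\int_0^T\frac\eps2e^{\eps t/2}dt-\kappa\int_0^T\|\nabla\phi\|_2\|\nabla\psi\|_2\,dt\\
&\ge2-\sqrt e-\Big(\frac32E_2\tau\Big)^{1/2}\ge\frac14.
\end{align*}
As $\|\psi(0)\|_1\le1$ and $\|\psi(T)\|_1\le2$, this and \eqref{3.5} yield
\[
\|\calP_\tau(Au)\|_{1\to\infty}\ge\|\calP_\tau(Av)\|_{1\to\infty}\ge\frac18.
\]
Since $\tau$ is fixed and $L\ge3$ was arbitrary, this holds for all $A\ge1/\tau$. We have contradicted (iii), and Theorem \ref{T.main} is proved.\qed

\section{Periodic Flows and Examples}\label{S6}

\begin{proof}[Proof of Corollary \ref{C.per}]
Let $\calC=D/\Lambda$, with $\Lambda$ the lattice of periods. An $H^1(\calC)$ eigenfunction with eigenvalue $i\lambda$, extended periodically and multiplied by slowly varying cutoffs, gives a sequence as in \eqref{2.1}. So (iv) implies the two conditions in the corollary.

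Conversely, assume these conditions and suppose that (v) fails. Then $u$ itself has a coherent solution $\psi$, which we may take bounded and non-negative. Each power $\psi^j$ with $j\ge1$ is also a coherent solution. The periodic function
\[
\psi_j(x,t)=\Big(\sum_{k\in\Lambda}\psi(x+k,t)^{2j}\Big)^{1/2}
\]
solves the transport equation, and $|\nabla\psi_j|^2\le\sum_k|\nabla(\psi^j)(\cdot+k)|^2$. It is therefore a coherent solution on $\calC$. By Lemma \ref{L.four} and the hypothesis on eigenfunctions, it does not depend on time.

Since $\psi_t=-u\cdot\nabla\psi$ belongs to $L^2(D\times(0,T))$ for each $T$, the sequence $(\psi(x+k,t))_{k\in\Lambda}$ is a continuous $\ell^2$-valued function of $t$ for almost every $x$. The even power sums of a non-negative $\ell^2$ sequence determine the set of its non-zero entries, and we have shown that these sums are constant. So the continuous function $t\mapsto\psi(x,t)$ has countable range and must be constant. Thus $\psi$ is a first integral, which contradicts Lemma \ref{L.inv}.
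\end{proof}

Our first example gives a large supply of rough non-periodic dissipation-enhancing flows.

\begin{example}
Let $u=\nabla^\perp H$ be a bounded flow on $\bbR^2$, let $\Phi$ be a bi-Lipschitz homeomorphism of $\bbR^2$ with $\det D\Phi=1$, and let $u_\Phi=\nabla^\perp(H\circ\Phi)$. Then $u_\Phi$ is dissipation-enhancing if and only if $u$ is. Indeed,
\[
u_\Phi\cdot\nabla(\psi\circ\Phi)=(u\cdot\nabla\psi)\circ\Phi,
\]
and composition with $\Phi$ is an isomorphism of $H^1$, $L^2$, and $H^{-1}$. Hence $\Sigma(u_\Phi)=\Sigma(u)$. By the Arzel\`a--Ascoli theorem, each limit flow of $u_\Phi$ has the form $v_{\Phi'}$, where $v$ is a limit flow of $u$ and $\Phi'$ is another map of the same kind. The flows $v$ and $v_{\Phi'}$ have non-zero $H^1$ first integrals simultaneously. The claim now follows from Lemma \ref{L.inv}, Theorem \ref{T.main}, and symmetry.

Starting from the shear flow in Theorem \ref{T.rate}, we find for instance that $\nabla^\perp\cos(x_2-g(x_1))$ is dissipation-enhancing for every Lipschitz $g:\bbR\to\bbR$.
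\end{example}

The other two examples justify the remarks after Theorem \ref{T.main}.

\begin{example}\label{E.tanh}
The flow $u=(\tanh x_2,0)$ on $\bbR^2$ has a constant limit flow, so it is not dissipation-enhancing. Nevertheless, $\|\phi^A(\tau)\|_\infty\to0$ for each $\tau>0$ and each $\phi_0\in L^p$ with $p<\infty$. By \eqref{3.3} it is enough to check this for $0\le\phi_0\in C_c$. Write $\phi^A$ as the solution with Dirichlet conditions on $|x_2|=R$ plus a non-negative remainder. Integration in $x_1$ shows that the mass of the remainder at time $\tau/2$ does not depend on $A$ and tends to zero as $R\to\infty$. The Dirichlet solution is dominated by the solution for a periodic Lipschitz shear flow that has no plateaus and equals $u$ for $|x_2|\le R$. By \cite[Theorem 2.1 and Example 7.2]{Z}, it tends to zero in $L^2$ at time $\tau/2$ as $A\to\infty$. The claim now follows from \eqref{3.3}.
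\end{example}

\begin{example}\label{E.fail}
The Couette flow $u=(x_2,0)$ is dissipation-enhancing, since its heat kernel is a Gaussian with maximum $(4\pi\tau)^{-1}(1+A^2\tau^2/12)^{-1/2}$. But if $\theta\in C_c^\infty(\bbR)$ and $\int\theta^2=1$, the functions
\[
\psi_k(x)=k^{-1}\theta(x_1/k^2)\,\theta(x_2-k)\,e^{i\lambda x_1/k}
\]
show that $\Sigma(u)=\bbR$. Likewise, the bounded flow $u=(\sin2\pi x_2,0,1)$ on $\bbR^3$ is dissipation-enhancing by Theorem \ref{T.rate} and separation of variables, while cutoffs of $e^{i\lambda x_3}$ show that $\Sigma(u)=\bbR$.
\end{example}

\section{The Optimal Rate of Enhancement}\label{S7}

In this section we prove Theorem \ref{T.rate}. The constants $c,C>0$ are universal and may change from line to line. We use two known results.

The first is Bojarski's existence theorem \cite{Boj,AIM}. If $\nu:\bbC\to\bbC$ is measurable and compactly supported, with $\|\nu\|_\infty<1$, then the equation $W_{\bar z}=\nu\overline{W_z}$ has a solution $W\in H^1_{\rm loc}$ which is a homeomorphism of $\bbC$. Its connection with non-symmetric elliptic operators is classical; see \cite{AN}.

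The second is the decomposition theorem of Grigor'yan, Netrusov, and Yau \cite[Theorem 1.1]{GNY}. For an annulus $Y=\{r\le|y-y_0|<R\}$ with $0\le r<R$, let $2Y=\{r/2\le|y-y_0|<2R\}$. If $\mu$ is a finite non-atomic Borel measure on $\bbR^2$ and $M\ge1$ is an integer, then there are annuli $Y_1,\dots,Y_M$ such that the $2Y_j$ are disjoint and $\mu(Y_j)\ge c\mu(\bbR^2)/M$ for each $j$.

\begin{lemma}\label{L.rate}
There is a universal $t_0>0$ with the following property. If $M\ge1$ is an integer and $v$ is a flow on $\bbR^2$ with $\|v\|_\infty\le M$, then there is $\psi$ with $0\le\psi\le1$ such that
\[
|\{\psi>0\}|\le4\pi M\qquad\text{and}\qquad\langle\calP_{t_0}(v)\psi,\psi\rangle\ge cM.
\]
\end{lemma}

\begin{proof}
We first localize to a set where the stream function is of size $M$. Let $v=\nabla^\perp H$ and $d(x)=\dist(H(x),4M\bbZ)$. After adding a suitable constant to $H$, the set
\[
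K=\{x\in B(0,M)\,|\,d(x)\le M/2\}
\]
has area at least $\pi M^2/4$. Let $U=\{x\in B(0,2M)\,|\,d(x)<M\}$. On $U$, let $\tilde H$ be the representative of $H$ modulo $4M$ that lies in $(-M,M)$, so that $\nabla\tilde H=\nabla H$. Fix a smooth non-increasing $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$, and put
\[
\eta(x)=\chi\Big(\frac{d(x)}M\Big)\chi\Big(\frac{|x|}{2M}\Big).
\]
Then $\eta=1$ on $K$ and $\eta$ has compact support in $U$. As $d$ is a first integral and $|\nabla d|\le M$,
\begin{equation}\label{7.1}
|\nabla\eta|+|v\cdot\nabla\eta|\le C.
\end{equation}

Next we introduce coordinates adapted to $\calL=\Delta+v\cdot\nabla$. Let $W=f+ig$ be the homeomorphism from Bojarski's theorem with $\nu=\one_U\,i\tilde H/(2-i\tilde H)$. In $U$ the equation for $W$ reads $g_{\bar z}=(i+\tilde H)f_{\bar z}$, that is,
\begin{equation}\label{7.2}
\nabla g=\nabla^\perp f+\tilde H\nabla f.
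\end{equation}
The curl of \eqref{7.2} gives $\calL f=0$. So $f$, and then also $g$, belongs to $W^{2,r}_{\rm loc}(U)$ for all $r<\infty$. From \eqref{7.2} we further get
\[
\Delta g=\nabla H\cdot\nabla f+\tilde H\Delta f,\qquad v\cdot\nabla g=\nabla H\cdot\nabla f+\tilde H\,v\cdot\nabla f,\qquad\det(\nabla f,\nabla g)=|\nabla f|^2.
\]
In particular $\calL g=2\nabla H\cdot\nabla f$. The homeomorphism $G=(f,g/M)$ therefore satisfies
\begin{equation}\label{7.3}
|DG|^2\le3M\det DG\qquad\text{and}\qquad|\calL G|\le2|DG|\qquad\text{in $U$.}
\end{equation}

Apply the decomposition theorem to the image under $G$ of the measure $\one_K\,dx$. The sets $U\cap G^{-1}(2Y_j)$ are disjoint and $|U|\le4\pi M^2$. So one of the annuli, which we call $Y$, satisfies
\[
|K\cap G^{-1}(Y)|\ge cM\qquad\text{and}\qquad|S|\le4\pi M,\quad\text{where }S=U\cap G^{-1}(2Y).
\]
Let $\zeta(y)=\chi(|y-y_0|/(2R))-\chi(|y-y_0|/r)$, with the second term omitted if $r=0$. Then $0\le\zeta\le1$, $\zeta=1$ on $Y$, and $\zeta=0$ outside $2Y$. By scale invariance, $\int(|\nabla\zeta|^2+|D^2\zeta|)\,dy\le C$. Since $G$ is injective, \eqref{7.3} gives
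\[
\int_U\big(|\nabla\zeta(G)|^2+|D^2\zeta(G)|\big)|DG|^2dx\le CM.
\]
For $Z=\zeta\circ G$ we have $|\calL Z|\le|D^2\zeta(G)||DG|^2+2|\nabla\zeta(G)||DG|$ in $U$. Using the Cauchy--Schwarz inequality on $S$ for the last term, we obtain
\begin{equation}\label{7.4}
\int_U\big(|\nabla Z|^2+|\calL Z|\big)dx\le CM.
\end{equation}

We take $\psi=\eta Z$. It vanishes outside $S$ and satisfies $cM\le\|\psi\|_2^2\le4\pi M$. Moreover,
\[
\calL\psi=\dv(Z\nabla\eta)+\big(\nabla\eta\cdot\nabla Z+Z\,v\cdot\nabla\eta+\eta\,\calL Z\big).
\]
By \eqref{7.1} and \eqref{7.4}, we have $\|Z\nabla\eta\|_2\le C\sqrt M$, and the expression in parentheses has $L^1$ norm at most $CM$. The solution $\phi(t)=\calP_t(v)\psi$ takes values in $[0,1]$, so
\[
\frac d{dt}\langle\phi,\psi\rangle=\langle\phi,\calL\psi\rangle\ge-C\sqrt M\,\|\nabla\phi\|_2-CM.
\]
Together with \eqref{3.2}, this gives $\langle\phi(t),\psi\rangle\ge cM-CM(\sqrt t+t)$. The lemma follows.
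\end{proof}

\begin{proof}[Proof of Theorem \ref{T.rate}]
Let $\beta=\frac1p-\frac1q$. For $\ell>0$ and $v_\ell(x)=\ell v(\ell x)$, scaling gives
\begin{equation}\label{7.5}
\|\calP_{\ell^2t}(v)\|_{p\to q}=\ell^{-2\beta}\|\calP_t(v_\ell)\|_{p\to q}.
\end{equation}
Lemma \ref{L.rate} and H\"older's inequality show that $\|\calP_{t_0}(v)\|_{p\to q}\ge c(1+\|v\|_\infty)^{-\beta}$ for every bounded flow $v$. Taking $\ell=\sqrt{\tau/t_0}$ in \eqref{7.5} proves the lower bound.

The upper bound is a consequence of known estimates for shear flows. By \eqref{7.5}, \eqref{3.3}, \eqref{3.4}, and \eqref{5.1}, it is enough to show that $\|\calP_1(Au)\|_{1\to\infty}\le C/A$ for $u=(\sin2\pi x_2,0)$ on $\bbR\times\bbT$. Let $S_\alpha(t)$ be the semigroup on $\bbT$ generated by $\partial_{2}^2-i\alpha\sin2\pi x_2$. It is dominated by the heat semigroup, and by \cite{Wei} (see also \cite{CZG}),
\[
\|S_\alpha(\tfrac13)\|_{L^2(\bbT)\to L^2(\bbT)}\le Ce^{-c|\alpha|^{1/2}}.
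\]
So the same bound holds for the $L^1(\bbT)\to L^\infty(\bbT)$ norm of $S_\alpha(1)=S_\alpha(\frac13)^3$. After the Fourier transform in $x_1$, the operator $\calP_1(Au)$ acts at frequency $\xi$ as $e^{-\xi^2}S_{A\xi}(1)$. Therefore
\[
\|\calP_1(Au)\|_{1\to\infty}\le C\int_\bbR e^{-c|A\xi|^{1/2}}d\xi\le\frac CA.\qedhere
\]
\end{proof}

\end{document}
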